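\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Prophet Inequalities with Cancellation Costs:\\ I.I.D.\ Values and Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prophet inequality in which an accepted item can later be cancelled, at a cost of $f$ times its value. The optimal competitive ratio is known for adversarial arrival order. We determine the optimal ratio $\CR_f$ for i.i.d.\ values. For every $f$, it is the limit of an explicit sequence of linear programs, with an error bound that does not depend on $f$. As $f$ grows, $\CR_f=\Gamma+(\kappa+o(1))f^{-2/3}$, where $\Gamma\approx0.745$ is the Hill--Kertz constant and $\kappa>0$ is given by a differential equation. As $f$ goes to $0$, $\CR_f=1-f(\ln\ln(1/f)+\gamma-1+o(1))$, where $\gamma$ is Euler's constant. In adversarial order the loss is of order $f\ln(1/f)$. The same expansion for small $f$ holds for non-identical distributions in random order. Finally, we show that under matroid constraints the optimal worst-case loss in random order is $f\ln\ln(1/f)+O(f)$.
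\end{abstract}

\section{Introduction}

A seller who has promised a resource to one customer can often take it back by paying compensation. Airlines buy back seats, and publishers cancel advertising reservations when a better offer arrives. This option makes it safer to accept an offer early, but each use of it reduces the profit. How much is the option worth to a seller who knows the distribution of demand, and when should it be used?

Prophet inequalities give a way to make such questions precise. A decision maker sees independent values from known distributions one at a time, and is compared with a prophet who always obtains the maximum. With irrevocable decisions and an adversarial order, the best possible ratio between their expected rewards is $1/2$ \cite{KS77}. For independent and identically distributed (i.i.d.) values, \cite{HK82,Kertz86,Correa17} showed that the best ratio is $\Gamma=1/\beta\approx0.745$, where $\beta\approx1.3415$ is defined by
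\begin{equation}\label{eq:HK}
\int_0^1\frac{dz}{G(z)}=1,\qquad G(z)=\beta-1+z(1-\ln z).
\end{equation}
For different distributions presented in uniformly random order \cite{EHLM17}, the optimal ratio was recently found to be about $0.7226$ \cite{Singhal26}.

\medskip

Costly cancellation, also called buyback, was first studied for adversarial values \cite{BHK09,CFMP09,AK09}. In this model, cancelling an item of value $x$ costs $fx$. Ekbatani, Niazadeh, Nuti and Vondr\'ak \cite{ENNV24} brought it to prophet inequalities and found the optimal ratio in adversarial order for every $f$. That ratio is $(1+f)/(1+2f)$ for $f\ge1$, and $1-\Theta(f\ln(1/f))$ as $f\to0$. They also proposed matroid constraints as a direction for further work.

To our knowledge, the optimal ratio has not been determined in the other two standard arrival models. For i.i.d.\ values, the best available guarantee is the larger of $\Gamma$ and the ratio of \cite{ENNV24}. The first bound makes no use of cancellations, and the second makes no use of the i.i.d.\ assumption. For $f\ge1$ they do not even tell us whether cancellations help. In this work we determine the i.i.d.\ ratio, and we obtain sharp results for random order when $f$ is small.

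\paragraph*{Contributions}

Let $X_1,\dots,X_n$ be i.i.d.\ non-negative values from a known distribution $F$ with finite positive mean. An online algorithm holds at most one item. It may accept an item only when that item arrives, and it may cancel the item it holds. Its reward is the value held at the end, minus $f$ times the sum of the cancelled values. We allow cancellation at any time. This gives no extra power, since postponing a cancellation until room is needed never lowers the reward. Writing $\ALG$ for the expected reward, we define
\begin{equation}
\CR_f(n)=\inf_F\frac{\sup\ALG}{\E[\max_iX_i]},\qquad \CR_f=\inf_{n\ge1}\CR_f(n),
\end{equation}
where the supremum is over randomized online algorithms.

Our first result characterizes $\CR_f$ for every $f$. It uses a linear program with $O(n^3)$ variables, given in \eqref{eq:LP}, whose value we denote by $\LP_f(n)$.

\begin{theorem}\label{thm:all}
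For all $f\ge0$ and $n\ge2$,
\begin{equation}
\Big(1-\frac{3\ln n}{n}\Big)\LP_f(n)\le\CR_f\le\CR_f(n)\le\LP_f(n).
\end{equation}
In particular $\CR_f=\lim_n\CR_f(n)=\lim_n\LP_f(n)$.
\end{theorem}

The lower bound is constructive. One solution of the program gives a policy with this guarantee for every distribution and every number of items. We do not obtain a closed form at intermediate values of $f$, but we find the exact behavior of $\CR_f$ at both ends of the range.

Our main result concerns expensive cancellations. Consider the differential equation
\begin{equation}\label{eq:ode}
\frac{d\nu}{d\sigma}=-\frac{2\sigma(1-\sigma\nu)}{4-2\sigma\nu-\sigma^3}\quad\text{on }[0,b],\qquad \nu(b)=0,
\end{equation}
where $b$ is the unique number in $(0,2^{1/3})$ such that
\begin{equation}\label{eq:shoot}
\int_0^b\frac{\nu}{1-\sigma\nu}\,d\sigma=\ln\beta .
\end{equation}
Let $\nu_0=\nu(0)$ and $J=\int_0^1G(z)^{-2}dz$.

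\begin{theorem}\label{thm:large}
As $f\to\infty$,
\begin{equation}
\CR_f=\Gamma+(\kappa+o(1))f^{-2/3},\qquad\text{where}\quad
\kappa=\frac{\Gamma^2}{J(\beta-1)^{2/3}}\Big(\frac{b^2}{4}-\Gamma\nu_0\Big)>0 .
\end{equation}
The lower bound is achieved by a policy that cancels at most once.
\end{theorem}

A rough numerical integration, which is not used in the proofs, gives $b\approx1.1$ and $\kappa\approx0.05$. As $\CR_f$ is non-increasing in $f$, the theorem implies that $\CR_f>\Gamma$ for every finite $f$. The benefit of cancellations also fades more slowly than in adversarial order, where it is of order $1/f$.

For cheap cancellations, the distributions need not be identical. Let $\CR^{\rm ro}_f$ be the optimal ratio for independent values with arbitrary known distributions, arriving in uniformly random order with their identities. Clearly $\CR^{\rm ro}_f\le\CR_f$.

\begin{theorem}\label{thm:small}
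Let $L=\ln(1/f)$ and let $\gamma$ be Euler's constant. As $f\to0$, both $\CR_f$ and $\CR^{\rm ro}_f$ are equal to
\begin{equation}
1-f\Big(\ln L+\gamma-1+O\Big(\frac{\ln L}{L}\Big)\Big).
\end{equation}
\end{theorem}

Finally, suppose that the held items must form an independent set of a known matroid, and that the prophet obtains an independent set of maximum total value. Let $\CR^{\rm mat}_f$ be the worst-case ratio in random order over all matroids and all independent values.

\begin{theorem}\label{thm:matroid}
For all $f\ge0$ and $K>0$,
\begin{equation}\label{eq:matroid}
\CR^{\rm mat}_f\ge(1-e^{-K})\Big(1-f\ln\frac{K}{1-e^{-K}}\Big).
\end{equation}
Moreover $\CR^{\rm mat}_f=1-f\ln\ln(1/f)+O(f)$ as $f\to0$.
\end{theorem}

For small $f$, the best earlier guarantee that we know for general matroids is the prior-free bound $1-\Theta(\sqrt f)$ of \cite{AK09}. Table~\ref{tab} compares the two.

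\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$f$ & 0.001 & 0.01 & 0.05 & 0.1\\\hline
Prior-free guarantee \cite{AK09} & 0.956 & 0.871 & 0.743 & 0.665\\
Bound \eqref{eq:matroid} & 0.997 & 0.979 & 0.913 & 0.845\\
Value of $K$ used & 9 & 6.5 & 4.5 & 3.5\\\hline
\end{tabular}
\caption{Guarantees for matroids in random order.}\label{tab}
\end{table}

\paragraph*{Roadmap}
Section~\ref{sec:all} reduces the i.i.d.\ problem to a problem on quantiles and derives Theorem~\ref{thm:all}. Section~\ref{sec:large} gives the algorithm for Theorem~\ref{thm:large}, and Section~\ref{sec:tight} gives the matching instance. Section~\ref{sec:small} treats small costs, random order and matroids. Complete proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:related} discusses other related work.

\section{The competitive ratio for a given cancellation cost}\label{sec:all}

\subsection{Policies on quantiles}

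Let $\Pi$ be a Poisson process of unit intensity on $[0,1]\times(0,\infty)$. A point $(t,u)$ is an item with arrival time $t$ and \emph{quantile} $u$, and smaller quantiles are better. A \emph{policy} $\pi$ observes, in order of time, the points of $\Pi$ in a fixed region of finite area. It accepts and cancels them under the rules above.

A \emph{profile} is a non-increasing function $y:(0,\infty)\to[0,\infty)$, which gives the value $y(u)$ to quantile $u$. The smallest quantile in $\Pi$ is exponentially distributed, so the prophet earns
\[
\OPT(y)=\int_0^\infty y(u)e^{-u}\,du .
\]
The \emph{net density} $a_\pi$ of a policy is the density of the quantile held at the end, minus $f$ times the intensity of the cancelled quantiles. It does not depend on $y$, and the expected reward of the policy is $\ALG_\pi(y)=\int y\,a_\pi$. We write $A_\pi(u)=\int_0^ua_\pi$.

\begin{lemma}\label{lem:transfer}
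(i) If a policy satisfies $A_\pi(u)\ge\alpha(1-e^{-u})$ for all $u>0$, then $\CR_f\ge\alpha$.

(ii) Let $y$ be a non-zero bounded profile with bounded support. If $\ALG_\pi(y)\le V$ for every policy, then $\CR_f\le V/\OPT(y)$.
\end{lemma}

\begin{proof}[Sketch of proof]
We view $X_i$ as the best point of $\Pi$ in the $i$-th of $n$ time slots, and we simulate the other points. The policy may select a simulated value $y<X_i$. Accepting $X_i$ in its place would raise a later cancellation fee, so we accept $X_i$ with probability $y/X_i$. This device comes from \cite{ENNV24}, and the splitting of a variable into smaller ones with the same maximum is as in \cite{Liu21}. See Section~\ref{pf:transfer}.
\end{proof}

\subsection{A linear program}

Fix $n\ge2$, and let $\delta=(\ln n)/n$ and $p=(1-e^{-\delta})/n$. Consider $n$ independent draws. Each shows any given label in $\{1,\dots,n\}$ with probability $p$, and is blank otherwise. Let $w_{i,j}$ be the probability of holding label $j$ after draw $i$, where $j=0$ means holding nothing. Let $m_{i,j,j'}$ be the probability of moving from $j\ge0$ to $j'\ge1$ at draw $i$. With $w_{0,j}=\mathbf 1_{j=0}$, define $\LP_f(n)$ as the largest $\alpha$ for which the following system is feasible:
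\begin{equation}\label{eq:LP}
\begin{aligned}
&0\le m_{i,j,j'}\le p\,w_{i-1,j} &&\text{for all }i,j,j',\\
&w_{i,j}=w_{i-1,j}-\sum_{j'\ge1}m_{i,j,j'}+\mathbf 1_{j\ge1}\sum_{j'\ge0}m_{i,j',j} &&\text{for all }i,j,\\
&\sum_{j=1}^{\ell}\Big(w_{n,j}-f\sum_{i,j'}m_{i,j,j'}\Big)\ge\alpha\big(1-(1-\ell p)^n\big) &&\text{for }1\le\ell\le n .
\end{aligned}
\end{equation}

\begin{proof}[Sketch of proof of Theorem~\ref{thm:all}]
The multipliers of the last constraints define a hard distribution, as in the duality method of \cite{JMZ23}. Conversely, a feasible solution can be run on $\Pi$ by reading each label as an interval of quantiles. Lemma~\ref{lem:transfer} then applies. See Section~\ref{pf:all}.
\end{proof}

\section{Guarantees as the cancellation cost grows}\label{sec:large}

We first explain the exponent $2/3$ informally. The worst instance without cancellations contains both arbitrarily small values and rare, arbitrarily large values. For any finite $f$, it pays to exchange the former for the latter. An adversary can prevent this by deleting the values below some $h$ and placing the rare values at $(1+f)h$. The first change raises the ratio by order $h^2$, and the second by order $1/(fh)$. The two are balanced when $h$ is of order $f^{-1/3}$. The best instance makes both changes gradually, following the solution of \eqref{eq:ode}.

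\subsection{The limiting differential equation}

Along the solution of \eqref{eq:ode}--\eqref{eq:shoot}, define
\begin{equation}\label{eq:curve}
s=\sigma-\frac{\sigma^2\nu}{2},\qquad
k=\Gamma\exp\Big(\int_0^\sigma\frac{\nu(\sigma')\,d\sigma'}{1-\sigma'\nu(\sigma')}\Big),\qquad
x=\sigma k .
\end{equation}

\begin{lemma}\label{lem:ode}
There is a unique $b\in(0,2^{1/3})$ satisfying \eqref{eq:shoot}. For this $b$, the function $\nu$ is strictly decreasing, $k$ increases from $\Gamma$ to $1$, and $s$ and $x$ are increasing bijections of $[0,b]$. Moreover $s\le\sigma\le5s/4$,
\begin{equation}\label{eq:diff}
d\nu=-\frac{\sigma^2}{2s}\,ds,\qquad dk=\nu\,dx,
\end{equation}
and
\begin{equation}\label{eq:energy}
\cE:=\frac{b^2}{4}-\Gamma\nu_0=\int_0^b\Big(\frac{x^2}{2k}-xs+\frac{s^2}{2}\Big)\frac{ds}{s}+\frac12\int_0^b\nu^2\,dx>0 .
\end{equation}
\end{lemma}

The proof is in Section~\ref{pf:ode}. The first expression for $\cE$ will measure the gain of our algorithm. The second will bound the gain of any algorithm on our instance.

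From now on we regard $\sigma,\nu,k,x$ as functions of $s$, and we extend them to $s\ge b$ by $\sigma=x=s$, $\nu=0$ and $k=1$. We use the notation
\begin{equation}\label{eq:scale}
g=G(0)=\beta-1,\qquad h=\big(g(1+f)\big)^{-1/3},\qquad s_u=\frac{e^{-u}}{gh}.
\end{equation}
Thus $g\Gamma=1-\Gamma$ and $1+f=1/(gh^3)$. Theorem~\ref{thm:large} says that $\CR_f=\Gamma+\Gamma^2\cE h^2/J+o(h^2)$.

\subsection{A quantile algorithm with one cancellation}

In our notation, the limit of the algorithm of \cite{Correa17} chooses its thresholds so that the net density is $\Gamma e^{-u}$ at every quantile. We keep this equalization principle and add an exchange of poor items for exceptional ones. Fix a small $\eta>0$ and set
\[
Z(u)=gh\,\sigma(s_u),\qquad v(u)=(1-\eta)gh^2\nu(s_u),\qquad u_0=(1-\eta)gh^2\nu_0,\qquad z_0=e^{-u_0}.
\]
For large $f$, the map $Z$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$. Let $\theta$ be its inverse. Define the target ratio $\alpha$ and the function $\widetilde G$ by
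\[
\frac1\alpha=\beta-\frac{\cE-\eta\nu_0}{J}\,h^2,\qquad \widetilde G(z)=\frac1\alpha-\int_z^{z_0}\theta(z')\,dz' .
\]
Let $z(t)$ solve $z'=-\widetilde G(z)$ with $z(0)=z_0$, and let $T$ be the time at which it reaches $0$.

\begin{algorithm}
\caption{Quantile policy for large $f$}\label{alg:large}
\begin{algorithmic}
\For{each point $(t,u)$ with $t<T$ and $u\le\theta(z(t))$, in order of time}
\If{no item has been accepted yet}
\State Accept the point
\ElsIf{the held item has quantile $w$ and $u<v(w)$}
\State Cancel the held item and accept the point
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:alg}
For fixed $\eta\in(0,1)$ and all large enough $f$, we have $T\le1$. Algorithm~\ref{alg:large} cancels at most once, and its net density is at least $\alpha e^{-u}$ for every $u>0$.
\end{proposition}

\begin{proof}[Sketch of proof]
Poor quantiles are accepted more often than their target requires. By the definition of $s$, the surplus covers their cancellations. Quantiles below $u_0$ are accepted too rarely as a first choice. By the first identity in \eqref{eq:diff}, the exchanges make up this deficit. An expansion of $T$ then shows that the schedule fits in the horizon. See Section~\ref{pf:alg}.
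\end{proof}

We have $\alpha=\Gamma+\Gamma^2(\cE-\eta\nu_0)h^2/J+O(h^4)$. Applying Lemma~\ref{lem:transfer}(i), and letting $f\to\infty$ and then $\eta\to0$, gives the lower bound in Theorem~\ref{thm:large}.

\section{Tightness of $\kappa$}\label{sec:tight}

Let $r(z)=\int_0^zG(z')^{-2}dz'$, so that $r(1)=J$. In continuous time, the worst instance without cancellations has the profile $r(e^{-u})$, together with an infinitely rare value of total mean $\Gamma$ \cite{HK82,Liu21}. We modify both ends of this instance.

Fix $\eta\in(0,b)$ and let $u_1=gh^2\nu_0$. Define a decreasing function $\xi$ on $(0,u_1)$ by $\xi(gh^2\nu(s))=x(s)$ for $0<s<b$. Our profile is
\begin{equation}\label{eq:profile}
y(u)=\begin{cases}
J+(1+f)\dfrac hg\,\xi(u) &\text{if }u<u_1,\\[6pt]
r\big(gh\,x(s_u)\big) &\text{if }u\ge u_1\text{ and }s_u\ge\eta,\\[2pt]
0 &\text{if }s_u<\eta .
\end{cases}
\end{equation}
For large $f$ it is non-increasing, bounded, and of bounded support. It equals $r(e^{-u})$ when $u\ge u_1$ and $s_u\ge b$.

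\begin{proposition}\label{prop:tight}
For fixed $\eta$, as $f\to\infty$, the profile \eqref{eq:profile} satisfies
\[
\frac{\sup_\pi\ALG_\pi(y)}{\OPT(y)}\le\Gamma+\frac{\Gamma^2(\cE+\eta^2)}{J}\,h^2+o(h^2).
\]
\end{proposition}

\begin{proof}[Sketch of proof]
We credit the first accepted item with an upper bound on the expected gain from all later exchanges. This leaves a stopping problem with a single choice. We compare its Bellman equation with that of the unmodified instance. To order $h^2$, the player gains only in a final time window of length $O(h)$. Combining this gain with the change in the prophet's reward gives the right side of \eqref{eq:energy}. See Section~\ref{pf:tight}.
\end{proof}

Lemma~\ref{lem:transfer}(ii), followed by $\eta\to0$, completes the proof of Theorem~\ref{thm:large}.

\section{Small costs, random order and matroids}\label{sec:small}

\subsection{A greedy algorithm on candidates}

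Let the items $\{1,\dots,n\}$ carry a matroid with rank function $\rk$. For a vector $z$, write $z[A]=\sum_{i\in A}z_i$, and let
\[
Q=\{z\ge0: z[A]\le K\rk(A)\text{ for all }A\}.
\]
Suppose for now that the distributions have finite support, and let $p_i(y)=\Pr(X_i>y)$. As the level $y$ decreases from $\infty$ to $0$, the vector $p(y)$ increases in finitely many steps. Start from the zero vector. At each step, increase the current vector to a maximal element $z(y)$ of $\{z\in Q:z\le p(y)\}$.

Item $i$ is a \emph{candidate} if its value lies in the top $z_i(0)$ fraction of its distribution, with independent randomization at atoms. The algorithm always holds the greedy maximum-weight basis of the candidates seen so far, with ties broken by index. A new candidate either leaves this basis unchanged, or enters it and displaces at most one item. The algorithm is therefore a valid online algorithm.

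\begin{proposition}\label{prop:greedy}
For every matroid and all independent values in random order, the optimal online reward is at least $(1-e^{-K})(1-f\lambda_K)$ times the prophet's reward, where $\lambda_K=\ln\frac{K}{1-e^{-K}}$. When only one item can be held, one can take $\lambda_K=\ln K+\gamma-1+O(\frac{\ln K}{K})$ as $K\to\infty$.
\end{proposition}

\begin{proof}[Sketch of proof]
We compare the rewards one value level at a time. The items that are not candidates lie in a set that the candidates nearly span, so ignoring them loses a fraction $e^{-K}$. The acceptance rate at time $t$ is at most the expected number of candidates, and at most $1/t$ times their expected rank. Integrating the smaller bound gives the logarithm. See Section~\ref{pf:greedy}.
\end{proof}

For one item, the algorithm accepts every record above a threshold. A rule of this kind is used in \cite{ABF26} to obtain a doubly logarithmic number of choices in a minimization problem.

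\subsection{A matching upper bound}

\begin{proposition}\label{prop:hard}
With $L=\ln(1/f)$, as $f\to0$ we have $\CR_f\le1-f\big(\ln L+\gamma-1-O(\frac{\ln L}{L})\big)$.
\end{proposition}

\begin{proof}[Sketch of proof]
We use the profile $(1-3fLe^u)^+$. The relevant values are close to $1$, so each cancellation costs about $f$. They are still far enough apart that rejecting a typical record costs at least $f$ in expectation. There are about $\ln L+\gamma$ such records, and only one can be kept. See Section~\ref{pf:hard}.
\end{proof}

Take $K=L+\ln L$ in Proposition~\ref{prop:greedy}. Then $e^{-K}=f/L$ and $\ln K=\ln L+O(\frac{\ln L}{L})$. Since $\CR^{\rm mat}_f\le\CR^{\rm ro}_f\le\CR_f$, the two propositions prove Theorems~\ref{thm:small} and~\ref{thm:matroid}. More precisely, for matroids they give
\[
\gamma-1-o(1)\le\frac{1-\CR^{\rm mat}_f}{f}-\ln\ln\frac1f\le o(1).
\]
We do not know the exact constant here. The behavior of $\CR^{\rm ro}_f$ for large $f$ also remains open.

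\section{Detailed proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:transfer}}\label{pf:transfer}

(i) Given $n$ and $F$, let $y(u)=F^{-1}(e^{-u/n})$. Divide $[0,1]$ into $n$ equal slots, and let $u_i$ be the smallest quantile in slot $i$. The variables $e^{-u_i/n}$ are independent and uniform. Hence the $y(u_i)$ are i.i.d.\ with law $F$, and $\OPT(y)=\E[\max_iX_i]$.

For $c\ge0$, the set $\{y>c\}$ is an interval with endpoints $0$ and some $\bar u(c)\in[0,\infty]$. The function $a_\pi$ is bounded and integrable. The function $y$ is integrable on $(0,1)$ and bounded on $[1,\infty)$. Fubini's theorem therefore applies, and
\[
\ALG_\pi(y)=\int_0^\infty A_\pi(\bar u(c))\,dc\ge\alpha\int_0^\infty(1-e^{-\bar u(c)})\,dc=\alpha\OPT(y).
\]

It remains to imitate $\pi$ on $X_1,\dots,X_n$. On seeing $X_i$, draw the points of slot $i$ from their conditional law given $y(u_i)=X_i$, and run $\pi$ through the slot. If the holding of $\pi$ does not change, do nothing. Otherwise cancel the real item held, if there is one. If $\pi$ now holds a point of slot $i$ with value $y'>0$, then $y'\le X_i$, and we accept $X_i$ with probability $y'/X_i$, using a fresh coin.

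Condition on the simulated process and on the whole run of $\pi$. The real item standing for a point of value $y'$ then has expected value $y'$, where an item that was not accepted counts as $0$. It is cancelled only if $\pi$ cancels that point. So the expected final value equals that of $\pi$, and the expected fees are no larger.

(ii) Suppose that $y$ vanishes beyond $U$. Let $X_i$ be the value of the earliest point of slot $i$ with quantile at most $U$, and let $X_i=0$ if there is none. These variables are i.i.d. Any online algorithm for them can be run as a policy, so it earns at most $V$. With probability at least $1-U^2/n$, no slot contains two points with quantile at most $U$. As $y$ is bounded, $\E[\max_iX_i]\to\OPT(y)$ when $n\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:all}}\label{pf:all}

Write the last constraints of \eqref{eq:LP} as $A_\ell\ge\alpha B_\ell$. Let $\mathcal P$ be the polytope defined by the other constraints. Never accepting is feasible, so $\LP_f(n)\ge0$.

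\medskip\noindent\textbf{Upper bound.} By the minimax theorem, there is a probability vector $\mu$ such that $\sum_\ell\mu_\ell A_\ell/B_\ell\le\LP_f(n)$ on all of $\mathcal P$. Give label $j$ the value $\sum_{\ell\ge j}\mu_\ell/B_\ell$, and give blanks the value $0$. Since $B_\ell$ is the probability that some label at most $\ell$ appears, the prophet earns $\sum_\ell\mu_\ell=1$.

We may let the algorithm see the labels. We may also assume that it never accepts a blank and cancels only to accept another item. Each draw is independent of the past, so its holding and moving probabilities form a point of $\mathcal P$. Its reward is $\sum_\ell\mu_\ell A_\ell/B_\ell$. Hence $\CR_f(n)\le\LP_f(n)$.

\medskip\noindent\textbf{Lower bound.} Take an optimal solution and let $U=n\delta=\ln n$. In each of the $n$ time slots, consider the earliest point of $\Pi$ with quantile $u\le U$, and give it the label $\lceil u/\delta\rceil$. Each label has probability $p$. When holding $j$ and seeing $j'$ in slot $i$, accept with probability $m_{i,j,j'}/(p\,w_{i-1,j})$. By induction on $i$, this policy $\pi$ has the probabilities $w$ and $m$. In particular $A_\pi(\ell\delta)=A_\ell$.

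Given the labels, the quantiles are uniform in their cells and independent of the decisions. So $A_\pi$ is linear between multiples of $\delta$, and it is constant beyond $U$. Since $np\ge(1-\delta/2)\delta$, concavity gives
\[
B_\ell\ge1-e^{-n\ell p}\ge(1-\delta/2)(1-e^{-\ell\delta}).
\]
The linear interpolant of $1-e^{-u}$ on this grid has slope at least $e^{-\delta}e^{-u}$. It is therefore at least $(1-\delta)(1-e^{-u})$ on $[0,U]$. Its value at $U$ is $1-1/n$. Thus, for all $u$,
\[
A_\pi(u)\ge\Big(1-\frac{3\delta}{2}-\frac1n\Big)\LP_f(n)\,(1-e^{-u}).
\]
For $n\ge2$ we have $1/n\le3\delta/2$, and Lemma~\ref{lem:transfer}(i) concludes. \qed

\subsection{Proof of Lemma~\ref{lem:ode}}\label{pf:ode}

\noindent\textbf{Existence and uniqueness of $b$.} Let $0<b\le2^{1/3}$ and solve \eqref{eq:ode} backward from $b$. While $\sigma\nu<1$, the denominator is at least $2(1-\sigma\nu)>0$, so $-\sigma\le\nu'<0$ for $\sigma>0$. It follows that $0\le\nu\le(b^2-\sigma^2)/2$ and
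\[
\sigma\nu\le\frac{b^3}{3\sqrt3}<\frac25 .
\]
Hence the solution exists on all of $[0,b]$, is strictly decreasing, and depends continuously on $b$.

Solutions do not cross, so $\nu$ increases with $b$. The integral in \eqref{eq:shoot} is thus continuous and strictly increasing in $b$, and it tends to $0$ with $b$. Now take $b=2^{1/3}$. The function $a\mapsto(1-a)/(4-\sigma^3-2a)$ is non-increasing on $[0,2/5]$, so $-\nu'\ge1.2\,\sigma/(3.2-\sigma^3)$. The integral is then at least
\[
\int_0^b\nu\,d\sigma=\int_0^b\sigma(-\nu')\,d\sigma\ge0.4\ln\frac{3.2}{1.2}>0.39>\ln\beta .
\]
So exactly one $b\in(0,2^{1/3})$ satisfies \eqref{eq:shoot}. For this $b$, the function $k$ increases from $\Gamma$ to $\Gamma\beta=1$.

\medskip\noindent\textbf{The identities.} The bound $\sigma\nu\le2/5$ gives $s\le\sigma\le5s/4$. Differentiating \eqref{eq:curve} and using \eqref{eq:ode}, we find
\[
\frac1s\frac{ds}{d\sigma}=\frac{4(1-\sigma\nu)}{\sigma(4-2\sigma\nu-\sigma^3)},\qquad
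\frac{dx}{d\sigma}=\frac{k}{1-\sigma\nu},\qquad
\frac{dk}{d\sigma}=\frac{k\nu}{1-\sigma\nu}.
\]
This proves \eqref{eq:diff}, and shows that $s$ and $x$ increase from $0$ to $b$. Next, \eqref{eq:curve} gives $x^2/(2k)-xs=-(k-x\nu)\sigma^2/2$. Therefore
\[
\Big(\frac{x^2}{2k}-xs\Big)\frac{ds}{s}+\frac{\nu^2}{2}\,dx=(k-x\nu)\,d\nu+\frac{\nu^2}{2}\,dx=d\Big(k\nu-\frac{x\nu^2}{2}\Big).
\]
The integral of the right side is $-\Gamma\nu_0$. Adding $\int_0^b(s/2)\,ds=b^2/4$ proves the equality in \eqref{eq:energy}. Since $k\le1$, we have $x^2/(2k)-xs+s^2/2\ge(x-s)^2/2\ge0$, and so $\cE>0$. \qed

\subsection{Proof of Proposition~\ref{prop:alg}}\label{pf:alg}

Throughout, $\eta$ is fixed and $h\to0$. All error terms are uniform in $u$ and $z$.

\medskip\noindent\textbf{The schedule fits in the horizon.} We have $\theta(z)=-\ln z$ for $z\ge ghb$, and $0\le\theta(z)+\ln z\le\ln(5/4)$ for smaller $z$. Let
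\[
D(z)=\int_z^{z_0}\big(\theta(z')+\ln z'\big)\,dz' .
\]
This function is $O(h)$ and vanishes for $z\ge ghb$. Since $G'(z)=-\ln z$ and $\beta-G(z_0)=O(h^4)$,
\begin{equation}\label{eq:Gt}
\widetilde G(z)=G(z)-\frac{\cE-\eta\nu_0}{J}\,h^2-D(z)+O(h^4).
\end{equation}
As $G\ge g$, the function $\widetilde G$ is bounded away from $0$, and $T=\int_0^{z_0}dz/\widetilde G(z)$ is finite. By Fubini's theorem and \eqref{eq:diff},
\begin{align*}
\int_0^{z_0}D(z)\,dz&=\int_0^{z_0}z\big(\theta(z)+\ln z\big)\,dz=\int_0^\infty\frac{Z(u)^2-e^{-2u}}{2}\,du\\
&=g^2h^2\int_0^b\frac{\sigma^2-s^2}{2s}\,ds=g^2h^2\Big(\nu_0-\frac{b^2}{4}\Big).
\end{align*}
Expand $1/\widetilde G=1/G+(G-\widetilde G)/G^2+O((G-\widetilde G)^2)$. The last term has integral $O(h^3)$. We also have $G=g+o(1)$ on the support of $D$, and $\int_{z_0}^1dz/G=\Gamma u_0+o(h^2)$. Using \eqref{eq:HK} and $g\Gamma=1-\Gamma$, we get
\begin{align*}
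T&=1+h^2\Big[-(1-\eta)(1-\Gamma)\nu_0+(\cE-\eta\nu_0)+\nu_0-\frac{b^2}{4}\Big]+o(h^2)\\
&=1-\eta\Gamma\nu_0h^2+o(h^2).
\end{align*}
So $T\le1$ for large $f$. The region observed by the policy has finite area, because $\theta$ is integrable.

\medskip\noindent\textbf{The first acceptance.} The probability $S(t)$ of having accepted nothing by time $t$ solves $S'=-\theta(z(t))S$ with $S(0)=1$. So does $\alpha\widetilde G(z(t))$, and hence the two are equal. The first accepted quantile therefore has density
\begin{equation}\label{eq:first}
\int_0^TS(t)\,\mathbf 1_{u\le\theta(z(t))}\,dt=\alpha\int_0^{z_0}\mathbf 1_{z\le Z(u)}\,dz=\alpha\min\{z_0,Z(u)\}.
\end{equation}

\medskip\noindent\textbf{The exchanges.} Only a quantile with $s_u<b$ can be cancelled. A replacement has quantile below $u_0$, and such quantiles have $s_u>b$ when $f$ is large. There is thus at most one cancellation.

Let $s_u<b$. If quantile $u$ is accepted when $z(t)=z$, then $z\le Z(u)=O(h)$. By \eqref{eq:Gt}, the time left until $T$ is $(1+o(1))z/g$. Replacements arrive at rate $v(u)=O(h^2)$, so the expected time for which the item is held before $T$ is also $(1+o(1))z/g$. The expected holding time per unit of quantile is therefore
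\[
I(u)=(1+o(1))\,\alpha\int_0^{Z(u)}\frac zg\,dz=(1+o(1))\,\alpha gh^2\,\frac{\sigma(s_u)^2}{2}.
\]
Cancelled quantiles have intensity $v(u)I(u)$. Replacements have density $\int_{v(w)>u}I(w)\,dw$ at $u$.

\medskip\noindent\textbf{The net density.} There are three ranges of quantiles. If $u\ge u_0$ and $s_u\ge b$, no exchange involves $u$, and \eqref{eq:first} equals $\alpha e^{-u}$.

If $s_u<b$, a cancellation removes the item and also incurs the fee. With $\sigma$ and $\nu$ evaluated at $s_u$, the net density for large $f$ is
\[
\alpha Z(u)-(1+f)v(u)I(u)=\alpha gh\Big(\sigma-(1+o(1))(1-\eta)\frac{\sigma^2\nu}{2}\Big)\ge\alpha gh\,s_u=\alpha e^{-u}.
\]

If $u<u_0$, we use $|dw|=ds/s$ and \eqref{eq:diff}. The net density for large $f$ is
\[
\alpha z_0+\int_{v(w)>u}I(w)\,dw=\alpha z_0+(1+o(1))\,\alpha\,\frac{u_0-u}{1-\eta}\ge\alpha(z_0+u_0-u)\ge\alpha e^{-u}.
\]
This proves the proposition. \qed

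\subsection{Proof of Proposition~\ref{prop:tight}}\label{pf:tight}

Again $\eta$ is fixed and $h\to0$. Implicit constants may depend on $\eta$.

\medskip\noindent\textbf{The unmodified instance.} For $c\ge0$, let
\[
R(c)=\Gamma+\int_0^\infty\big(r(e^{-u})-c\big)^+du,\qquad \Theta(c)=\int_0^c\frac{dc'}{R(c')} .
\]
The functions $R(r(z))$ and $1/G(z)$ both have derivative $\ln z/G(z)^2$, and both equal $\Gamma$ at $z=1$. They therefore coincide. It follows that $R(0)=1/g$, that $R(J)=\Gamma$, and by \eqref{eq:HK} that $\Theta(J)=1$. Since $R$ is non-increasing, $\Theta$ is convex, and so
\begin{equation}\label{eq:tangent}
c\le J+\Gamma\big(\Theta(c)-1\big)\qquad\text{for all }c\ge0 .
\end{equation}
We also have $r(z)=(1+o(1))z/g^2$ as $z\to0$, and
\begin{equation}\label{eq:opt0}
\beta J-\int_0^1r(z)\,dz=\int_0^1\frac{\beta-1+z}{G(z)^2}\,dz=\Big[\frac{z}{G(z)}\Big]_0^1=\Gamma .
\end{equation}

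\medskip\noindent\textbf{The prophet's reward.} Let $\hat k$ denote $k$ as a function of $x$. It is Lipschitz, and it equals $1$ on $[b,\infty)$. By \eqref{eq:diff}, the set $\{\xi>c\}$ is an interval starting at $0$, of length $gh^2\hat k'(c)$. Integrating over the levels of $\xi$ gives
\begin{equation}\label{eq:xi}
(1+f)\frac hg\int_0^{u_1}(\xi-c)^+du=\frac{1-\hat k(c)}{g},\qquad
(1+f)\frac hg\int_0^{u_1}u\,\xi\,du=\frac{h^2}{2}\int_0^b\nu^2\,dx .
\end{equation}
Taking $c=0$ shows that $\int_0^{u_1}(y-J)\,du=\Gamma$.

On $(0,u_1)$ we use $e^{-u}\ge1-u$ and $J\ge r(e^{-u})$. On $\{s_u<b\}$ we change variables, with $e^{-u}|du|=gh\,ds$. Together with \eqref{eq:opt0} and $\int_0^\eta x\,ds\le\eta^2$, this yields
\begin{equation}\label{eq:opt}
\OPT(y)\ge\beta J+h^2\Big[\int_0^b(x-s)\,ds-\frac12\int_0^b\nu^2\,dx-\eta^2\Big]+o(h^2).
\end{equation}

\medskip\noindent\textbf{Reduction to a single choice.} Consider the positive values accepted by a policy, and let $y_1<\dots<y_\ell$ be their successive strict records. Thus $y_1$ is the first positive value accepted. The values $y_1,\dots,y_{\ell-1}$ are all cancelled, and the final value is at most $y_\ell$. The reward is therefore at most
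\[
y_\ell-f\sum_{j<\ell}y_j=y_1+\sum_{j\ge2}\big(y_j-(1+f)y_{j-1}\big)\le y_1+\sum\big(y(w)-(1+f)y_1\big)^+ ,
\]
where the last sum is over all points $(t,w)$ of $\Pi$ arriving after $y_1$. Suppose that $y_1=y(u)$ is accepted with time $\tau$ remaining. By the strong Markov property, the conditional expected reward is at most
\[
\rho(\tau,u)=y(u)+\tau\Phi(u),\qquad\text{where}\quad\Phi(u)=\int_0^\infty\big(y(w)-(1+f)y(u)\big)^+dw .
\]
Let $W$ solve the Bellman equation
\begin{equation}\label{eq:bellman}
W'(\tau)=\int_{\{y>0\}}\big(\rho(\tau,u)-W(\tau)\big)^+du,\qquad W(0)=0 .
\end{equation}
Consider the process that equals $W(1-t)$ until the first positive acceptance, and equals the corresponding $\rho$ afterwards. By \eqref{eq:bellman} its drift is non-positive under every policy. Hence $\ALG_\pi(y)\le W(1)$.

We next bound $\Phi$. If $s_u>2b$, then $y(u)\ge(2+o(1))hb/g$. So $(1+f)y(u)$ exceeds $\sup y=J+(1+f)hb/g$, and $\Phi(u)=0$. If $\eta\le s_u\le2b$, then $y(u)=(h/g)(x(s_u)+o(1))$. In this case $(1+f)y(u)>J$, so only $w<u_1$ contributes to $\Phi(u)$. By \eqref{eq:xi},
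\begin{equation}\label{eq:Phi}
\Phi(u)\le Ju_1+\frac{1-\hat k\big(g\,y(u)/h\big)}{g}=\frac{1-k(s_u)}{g}+o(1)\le\Gamma+o(1).
\end{equation}

\medskip\noindent\textbf{Comparison of the Bellman equations.} Let $\Delta(\tau)=W'(\tau)-R(W(\tau))$. Then
\begin{equation}\label{eq:Theta}
\Theta(W(\tau))=\tau+\int_0^\tau\frac{\Delta(\tau')}{R(W(\tau'))}\,d\tau' .
\end{equation}
We have $\int y\,du\le R(0)+o(1)$ and $\int_{\{y>0\}}\Phi\,du=O(1)$. Thus
\begin{equation}\label{eq:Wup}
W'(\tau)\le\frac1g+o(1)+O(\tau),
\end{equation}
and in particular $W$ is bounded.

Split the integrals defining $W'$ and $R(W)$ into three ranges. The range $u\ge u_1$, $s_u>2b$ contributes nothing to $\Delta$. The range $u<u_1$, taken with the constant $\Gamma$ in $R$, contributes
\[
\Delta_1=\int_0^{u_1}\Big[(y-W)^+-(y-J)-\big(r(e^{-u})-W\big)^+\Big]du .
\]
This integrand lies between $-(J+W)$ and $J-r(e^{-u})=O(h^2)$. Hence $-O(h^2)\le\Delta_1\le O(h^4)$. The remaining range contributes
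\[
\Delta_2=\int_\eta^{2b}(\rho-W)^+\frac{ds}{s}-\int_0^{2b}\big(r(ghs)-W\big)^+\frac{ds}{s},
\]
where $\rho$ is evaluated at the quantile $u$ with $s_u=s$.

The second integral is $O(h)$, so $\Delta\ge-O(h)$. Since $R\ge\Gamma$, equation \eqref{eq:Theta} gives $\Theta(W(\tau))\ge(1-O(h))\tau$. The function $\Theta^{-1}$ is concave, vanishes at $0$, and has slope $1/g$ there. Also $\Theta^{-1}(1)=J\ge1$, by \eqref{eq:HK} and the Cauchy--Schwarz inequality. Combining these facts with \eqref{eq:Wup}, we obtain, uniformly in $\tau$,
\begin{equation}\label{eq:W}
W(\tau)\ge(1-o(1))\tau\quad\text{on }[0,1],\qquad W(\tau)=(1+o(1))\frac{\tau}{g}\quad\text{on }[0,Ch],
\end{equation}
for any fixed $C$. We take $C=3b/(g(1-\Gamma))$, which exceeds $2b$.

\medskip\noindent\textbf{The player's reward.} For $\eta\le s\le2b$, the bound \eqref{eq:Phi} gives $\rho\le(2b/g+o(1))h+(\Gamma+o(1))\tau$. If $\tau\ge Ch$, this is less than $W(\tau)$ by \eqref{eq:W}. For such $\tau$ we thus have $\Delta_2\le0$ and $\Delta\le O(h^4)$.

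Now let $\tau=ht$ with $0\le t\le C$. By \eqref{eq:Phi} and \eqref{eq:W},
\[
\rho-W\le\frac hg\big(x-tk+o(1)\big),\qquad
\big(r(ghs)-W\big)^+\ge\frac hg\big((s-t)^+-o(1)\,s\big),\qquad
R(W)=\frac1g+o(1).
\]
Therefore, uniformly in $t$,
\[
\frac{\Delta}{R(W)}\le h\int_0^{2b}\big[(x-tk)^+-(s-t)^+\big]\frac{ds}{s}+o(h).
\]
Here we have extended the first integral from $[\eta,2b]$ to $[0,2b]$, which only increases it. The integrand vanishes for $s\ge b$. Since $x/k=\sigma\le C$, integration over $t\in[0,C]$ turns the bracket into $x^2/(2k)-s^2/2$. Equations \eqref{eq:Theta} and \eqref{eq:tangent} now give
\begin{equation}\label{eq:player}
W(1)\le J+\Gamma h^2\int_0^b\Big(\frac{x^2}{2k}-\frac{s^2}{2}\Big)\frac{ds}{s}+o(h^2).
\end{equation}
Dividing \eqref{eq:player} by \eqref{eq:opt}, we get
\[
\frac{W(1)}{\OPT(y)}\le\Gamma+\frac{\Gamma^2h^2}{J}\Big[\int_0^b\Big(\frac{x^2}{2k}-xs+\frac{s^2}{2}\Big)\frac{ds}{s}+\frac12\int_0^b\nu^2\,dx+\eta^2\Big]+o(h^2).
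\]
By \eqref{eq:energy}, the bracket equals $\cE+\eta^2$. \qed

\subsection{Proof of Proposition~\ref{prop:greedy}}\label{pf:greedy}

It suffices to treat finite supports. Indeed, round each $X_i$ down to a variable $X_i'$ with finitely many values. An algorithm for the $X_i'$ can be imitated by accepting $X_i$ with probability $X_i'/X_i$, as in Section~\ref{pf:transfer}. This preserves the expected reward, and the held set remains independent. The prophet's reward converges as the rounding is refined. We may also assume $f\lambda_K\le1$, as the claim is otherwise trivial. We represent the random order by independent uniform arrival times in $[0,1]$.

\medskip\noindent\textbf{A rank estimate.} Let $z\in Q\cap[0,1]^n$, and let $S$ contain each item $i$ independently with probability $z_i$. We claim that
\begin{equation}\label{eq:gap}
\E[\rk(S)]\ge\frac{1-e^{-K}}{K}\sum_iz_i .
\end{equation}
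This follows from the Poisson clock argument of \cite{CCPV07}. Let item $i$ join a set $S_t$ at an exponential time of rate $z_i$, and put $\phi(t)=\E[\rk(S_t)]$. Then
\[
\phi'(t)=\sum_iz_i-\E\big[z[\operatorname{span}(S_t)]\big]\ge\sum_iz_i-K\phi(t).
\]
So $\phi(1)$ is at least the right side of \eqref{eq:gap}. Since $1-e^{-z_i}\le z_i$, we can couple the sets so that $S_1\subseteq S$, and the claim follows.

\medskip\noindent\textbf{The candidates at one level.} Fix $y\ge0$, and write $z=z(y)$ and $u=\sum_iz_i$. Call a set $A$ tight if $z[A]=K\rk(A)$. By submodularity, the union $B$ of all tight sets is tight.

If $z_i<p_i(y)$, then $i\in B$ by maximality. Coordinate $i$ is then never increased at a later step, so $z_i(0)=z_i$. Thus $z_i=\min\{z_i(0),p_i(y)\}$ for every $i$. It follows that the set $S$ of candidates with value above $y$ contains each $i$ independently with probability $z_i$. Almost surely, every other item with value above $y$ lies in $B$.

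Let $H(y)=\E[\rk(S)]$. This is the expected number of items above $y$ held at the end. Let $P(y)=\E[\rk(\{i:X_i>y\})]$ be the same quantity for the prophet. By submodularity,
\[
\rk(S\cup B)\le\rk(S)+\rk(B)-\rk(S\cap B).
\]
Applying \eqref{eq:gap} to the restriction of $z$ to $B$ gives $H(y)\ge\E[\rk(S\cap B)]\ge(1-e^{-K})\rk(B)$. Therefore
\begin{equation}\label{eq:PH}
P(y)\le H(y)+e^{-K}\rk(B)\le\frac{H(y)}{1-e^{-K}} .
\end{equation}

\medskip\noindent\textbf{The number of acceptances.} Let $N(y)$ be the expected number of accepted items with value above $y$. We may assume $u>0$, since otherwise $N(y)=H(y)=0$. Let $S(t)$ be the part of $S$ that has arrived by time $t$.

Given that item $i$ arrives at time $t$, it is counted in $N(y)$ exactly when it belongs to the greedy basis of $S(t)$. This event has the same probability given only that $i$ arrives by time $t$, because the greedy basis does not depend on the arrival order. Summing over $i$, we obtain
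\begin{equation}\label{eq:N}
N(y)=\int_0^1\frac{\E[\rk(S(t))]}{t}\,dt\le\int_0^1\min\Big\{u,\frac{H(y)}{t}\Big\}dt=H(y)\Big(1+\ln\frac{u}{H(y)}\Big).
\end{equation}
By \eqref{eq:gap}, it follows that $N(y)\le(1+\lambda_K)H(y)$ with $\lambda_K=\ln\frac{K}{1-e^{-K}}$.

Now suppose that only one item can be held. Then $u\le K$ and $H(y)\ge1-e^{-u}$. Since $1-tz_i\ge(1-t)^{z_i}$,
\[
N(y)=\int_0^1\frac{1-\prod_i(1-tz_i)}{t}\,dt\le\int_0^1\frac{1-(1-t)^K}{t}\,dt=\ln K+\gamma+O(1/K).
\]
If $u\ge\ln K$, then $H(y)\ge1-1/K$, and so $N(y)/H(y)\le\ln K+\gamma+O(\frac{\ln K}{K})$. If $u<\ln K$, we use $u/(1-e^{-u})\le1+u$ in \eqref{eq:N}. This gives $N(y)/H(y)\le1+\ln(1+\ln K)$, which is below $\ln K$ for large $K$. In both cases $N(y)\le(1+\lambda_K)H(y)$ holds with the second value of $\lambda_K$.

\medskip\noindent\textbf{The reward.} The expected number of cancelled items with value above $y$ is $N(y)-H(y)$. By \eqref{eq:PH},
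\[
\ALG=\int_0^\infty\big[H(y)-f\big(N(y)-H(y)\big)\big]dy\ge(1-f\lambda_K)(1-e^{-K})\int_0^\infty P(y)\,dy .
\]
The last integral is the prophet's reward. \qed

\subsection{Proof of Proposition~\ref{prop:hard}}\label{pf:hard}

Let $L$ be large, and set $\epsilon=1/L$, $U=L-2\ln L-2$ and $y(u)=(1-3fLe^u)^+$. We have $3fLe^{U+\epsilon}\le\epsilon$. Hence, for $u\le U$,
\begin{equation}\label{eq:sep}
y(u)\ge1-\epsilon,\qquad y(u)-y(u+\epsilon)=3fLe^u(e^\epsilon-1)\ge3fe^u .
\end{equation}
Call a point $(t,u)$ \emph{good} if $u\le U$ and no earlier point has quantile at most $u+\epsilon$. The expected number of good points is
\[
N=\int_0^1\int_0^Ue^{-(u+\epsilon)t}\,du\,dt\ge e^{-\epsilon}\int_0^1\frac{1-e^{-Ut}}{t}\,dt\ge e^{-\epsilon}(\ln U+\gamma).
\]
The last step uses the identity $\int_0^1(1-e^{-Ut})\,dt/t=\ln U+\gamma+\int_U^\infty e^{-t}\,dt/t$.

Fix a policy, and let $N_a$ and $N_r$ be the expected numbers of good points that it accepts and does not accept. Its regret $\OPT(y)-\ALG_\pi(y)$ is the sum of two terms: the expected fees, and the expected gap between the maximum and the final value.

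All accepted points but at most one are cancelled. By \eqref{eq:sep}, the expected fees are at least $f(1-\epsilon)(N_a-1)$.

Suppose that a good point $(t,u)$ is not accepted. Given the past, with probability at least $e^{-u-\epsilon}$ no later point has quantile at most $u+\epsilon$. In that event $(t,u)$ is the best point of $\Pi$, and the final value is at most $y(u+\epsilon)$. The gap is then at least $3fe^u$ by \eqref{eq:sep}. At most one point can be the best, so these contributions add up. The expected gap is therefore at least $3fe^{-\epsilon}N_r\ge fN_r$.

The regret is thus at least
\[
f(1-\epsilon)(N-1)\ge f\Big(\ln L+\gamma-1-O\Big(\frac{\ln L}{L}\Big)\Big).
\]
Since $\OPT(y)\le1$, Lemma~\ref{lem:transfer}(ii) gives the result. \qed

\section{Further related works}\label{sec:related}

The closest work to ours is \cite{ENNV24}. Its hard instances present two-point variables in increasing order of value, so that a single parameter describes both the time and the quality of an item. For i.i.d.\ values these two vary independently, and our policies depend on both. In the prior-free setting, \cite{BHK09} and \cite{AK09} found the optimal deterministic and randomized buyback ratios, and \cite{EFN22} treated the allocation of several resources.

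Linear programs whose duals encode worst-case distributions have been used for other prophet inequalities in \cite{JMZ23,PST22}. The i.i.d.\ problem with Poisson arrivals and irrevocable decisions was studied in \cite{Allaart06}.

There are several other ways to relax irrevocability. In \cite{AS00,EFN18}, the decision maker may accept a fixed number of items at no cost and keep the best of them. In \cite{ABF26}, the goal is a constant ratio for a minimization problem with few choices in expectation, and random order again needs far fewer choices than adversarial order. The lookback model of \cite{BBP24} reverses rejections instead of acceptances: a rejected item can be recovered for a fraction of its value.

\end{document}
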